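\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Matchings in hypercubes extend to almost spanning cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruskey and Savage conjectured that every matching of the hypercube~$Q_d$ lies in a Hamilton cycle.
Fink and M\"utze showed that it lies in a cycle through two thirds of all vertices.
We prove the conjecture asymptotically: for some $c>0$ and all large~$d$, every matching of~$Q_d$ lies in a cycle of length at least $(1-d^{-c})2^d$.
If the matching may join arbitrary pairs of vertices, we obtain the optimal fraction $3/4-o(1)$.
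For large~$d$ we also find a Hamilton cycle whenever the matching has at most $1.88^d$ edges, where the previous bound was quadratic in~$d$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$d$-dimensional hypercube}~$Q_d$ is the graph on the subsets of $[d]=\{1,\dots,d\}$ in which two sets are adjacent if one arises from the other by adding an element.
Its Hamilton cycles are the cyclic binary Gray codes, and a basic question is how much of such a cycle can be prescribed.
The best-known problem of this kind is due to Ruskey and Savage.

\begin{conjecture}[\cite{RS}]\label{conj}
For $d\ge2$, every matching of~$Q_d$ is contained in a Hamilton cycle.
\end{conjecture}

Let $K(Q_d)$ be the complete graph on the vertices of~$Q_d$.
A matching~$M$ of~$K(Q_d)$ \emph{extends to} a cycle~$C$ if $C$ contains~$M$ and all other edges of~$C$ belong to~$Q_d$.
Fink solved the case of perfect matchings in this more general setting.

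\begin{theorem}[\cite{F07}]\label{thm:fink}
For $d\ge2$, every perfect matching of~$K(Q_d)$ extends to a Hamilton cycle.
\end{theorem}

A matching need not lie in a perfect one, so this does not settle Conjecture~\ref{conj}.
The conjecture is known for matchings with at most $d^2/16+d/4$ edges, by Dvo\v{r}\'ak and Fink~\cite{DF}, and for matchings using at most five directions, by Fink and Hotmar~\cite{FH}.
Moreover, every matching of~$Q_d$ lies in a cycle factor~\cite{F19}.
A recent account of the partial results is given in~\cite{LW}.
The closest predecessor of our work is the following theorem of Fink and M\"utze.

\begin{theorem}[\cite{FM}]\label{thm:FM}
For $d\ge2$, every matching of~$K(Q_d)$ extends to a cycle.
\end{theorem}

By applying it to maximal matchings, they obtained cycles of length at least $\frac23 2^d$ for matchings of~$Q_d$, and of length at least $\frac12 2^d$ for matchings of~$K(Q_d)$.

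\subsection{Our results}

Our main result is an asymptotic form of Conjecture~\ref{conj}.
The exact statement remains open.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large~$d$, every matching of~$Q_d$ extends to a cycle of length at least $(1-d^{-c})2^d$.
\end{theorem}

For~$K(Q_d)$ no fraction above $3/4$ is possible, as one sees by pairing up the sets of even size~\cite{FM}.
We show that this is asymptotically the right answer.

\begin{theorem}\label{thm:K}
There is a constant $c>0$ such that, for all sufficiently large~$d$, every matching of~$K(Q_d)$ extends to a cycle of length at least $(\frac34-d^{-c})2^d$.
\end{theorem}

A matching of~$K(Q_d)$ is \emph{balanced} if it covers equally many sets of even and of odd size.
Every matching of~$Q_d$ is balanced.
Dvo\v{r}\'ak and Fink~\cite{DF} found balanced matchings of size $\Theta(2^d/\sqrt d)$ that extend to no Hamilton cycle.
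We determine the exponential order of the smallest such matching.
Put $\gamma_0:=3/2^{2/3}=1.889\ldots$.

\begin{theorem}\label{thm:small}
Fix $\gamma<\gamma_0$.
For all sufficiently large~$d$, every balanced matching of~$K(Q_d)$ with at most $\gamma^d$ edges extends to a Hamilton cycle.
This is false for every $\gamma>\gamma_0$.
\end{theorem}

All three results come from one auxiliary theorem, which turns a suitable fractional cycle factor into a cycle.
Given~$M$, we call an edge of~$Q_d$ \emph{free} if it is not in~$M$.
For an edge weighting~$w$, we write $\deg_w(v)$ for the total weight at~$v$.

\begin{theorem}\label{thm:aux}
There is a constant $0<c<1/4$ such that the following holds for all sufficiently large~$d$, with $\eps:=d^{-c}$.
Let $M$ be a matching of~$K(Q_d)$ with $|M|\le(1-\eps)2^{d-1}$, let $U$ be the set of vertices not covered by~$M$, and let $\rho\in\{0,\eps/2,1/2\}$.
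Let $h$ and~$w$ be nonnegative weightings of the free edges such that
\begin{enumerate}[label=(\roman*)]
\item $\eps/d\le w(e)\le 1/(\eps d)$ for every free edge~$e$;
\item $\deg_h\le1$, and no cycle alternates between edges of~$M$ and edges with $h>0$;
\item $(1-\eps)\deg_h(v)+\deg_w(v)$ equals $1$ for $v\notin U$ and $2-2\rho$ for $v\in U$;
\item if $\rho>0$ then $U$ is independent in~$Q_d$, and if $\rho=1/2$ then $h=0$.
\end{enumerate}
Then $M$ extends to a cycle that omits at most $\rho|U|+d^{-1/3}2^d$ vertices.
If $\rho=0$, then $M$ extends to a Hamilton cycle.
\end{theorem}

\subsection{Proof ideas and related techniques}

We do not use induction on~$d$.
We reserve many small subcubes, called hubs, and cover almost all remaining vertices by paths that contain~$M$ and end in hubs.
Theorem~\ref{thm:fink}, applied inside each hub, joins these paths into one cycle.
To find the paths, we round~$h$ to a matching and split the resulting pieces into layers, so that no cycle can close.
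These random steps preserve the fractional solution in expectation.
The remaining error is then small enough to be removed exactly by a flow.

Several ingredients have precedents.
Gregor~\cite{G} extended perfect matchings to Hamilton cycles using only edges of prescribed subcubes.
Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO} used packings of small subcubes to find Hamilton cycles in random subgraphs of~$Q_d$.
Random layers appear in work on linear arboricity~\cite{A,FFJ}, and rounding one binary digit at a time is standard in discrepancy theory~\cite{LSV}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} collects tools and two lemmas.
We prove Theorem~\ref{thm:aux} in Section~\ref{sec:aux}, and deduce Theorems~\ref{thm:main}--\ref{thm:small} in Section~\ref{sec:apps}.
Section~\ref{sec:open} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

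\subsection{Notation and standard tools}

Throughout, $d$ is sufficiently large, $V:=V(Q_d)$ and $n:=2^d$.
We write $v^i:=v\mathbin\triangle\{i\}$, $v^{ij}:=(v^i)^j$ and $\chi(v):=(-1)^{|v|}$.
For $S\subseteq V$, let $\partial S$ be the set of edges of~$Q_d$ with exactly one end in~$S$.
The edge-isoperimetric inequality~\cite{H64} says that $S$ spans at most $\frac12|S|\log_2|S|$ edges, that is,
\begin{equation}\label{eq:iso}
|\partial S|\ge |S|\log_2(n/|S|).
\end{equation}
Let $T$ be the averaging operator $Tf(v):=\frac1d\sum_i f(v^i)$.
A walk of length~16 with given ends uses at most 8 directions besides those in which its ends differ.
Hence all entries of the stochastic matrices $T^{16}$ and~$T^{17}$ are $O(d^{-8})$.

The next lemma is a case of Hoffman's circulation theorem; see~\cite[Ch.~11]{S}.

\begin{lemma}\label{lem:flow}
Consider a bipartite graph with parts $X_0,X_1$, a real function~$b$ on its vertices with $b(X_0)=b(X_1)$, and reals $\alpha\le\alpha'$.
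There is an edge weighting~$z$ with values in $[\alpha,\alpha']$ and $\deg_z=b$ if and only if, for all $A\subseteq X_0$ and $B\subseteq X_1$,
\[
b(A)-b(B)\ge \alpha\, e(A,X_1\setminus B)-\alpha'\, e(B,X_0\setminus A).
\]
\end{lemma}

Besides the Chernoff and Bernstein bounds, we use McDiarmid's inequality~\cite{M}: if $f$ is a function of independent variables and the $i$th variable changes~$f$ by at most~$c_i$, then $\Pr(|f-\E f|\ge x)\le2\exp(-2x^2/\sum c_i^2)$.

Call a family of events \emph{negligible} if each event depends on at most $\exp(\log^3d)$ of the variables and, for each variable, the events depending on it have total probability at most $\exp(-\log^4d)$.
By the Lov\'asz local lemma~\cite[Ch.~5]{AS}, some outcome avoids all events in any bounded number of negligible families.
Usually each of our events has probability at most $\exp(-d^{\Omega(1)})$ and involves $d^{O(\log d)}$ variables, and each variable is involved in $d^{O(\log d)}$ events.
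Such a family is negligible.

\subsection{A fractional extension without alternating cycles}

The following lemma is where we use that the edges of~$M$ lie in~$Q_d$.

\begin{lemma}\label{lem:frac}
Let $0<\eps\le1/2$ and let $M$ be a matching of~$Q_d$.
There are weightings $h,w$ that satisfy conditions (i)--(iii) of Theorem~\ref{thm:aux} with $\rho=\eps/2$.
\end{lemma}

\begin{proof}
Put $\alpha:=1-\eps$, write $[f]$ for the indicator function of an edge~$f$, and let $i(e)$ be the direction of~$e$.
For $x$ in the box $\mathcal B:=[1/d,\alpha(d-1)/d]^M$ define
\begin{align*}
h_x&:=\sum_{e=uv\in M}\Big(\frac1d[e]+\sum_{j\ne i(e)}\Big(\frac\alpha d-\frac{x_e}{d-1}\Big)[u^jv^j]\Big),\\
w_x&:=\frac\eps d\sum_{f\text{ free}}[f]+\frac\alpha d\sum_{u\in U}\sum_{j\in[d]}[uu^j]+\sum_{e=uv\in M}\frac{x_e}{d-1}\sum_{j\ne i(e)}\big([uu^j]+[vv^j]\big).
\end{align*}
Both functions are nonnegative.
The function~$w_x$ vanishes on~$M$ and lies between $\eps/d$ and~$2/d$ on free edges.

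We compute the degrees of $h_x+w_x$.
First ignore the terms containing~$x$, and split the term $\frac1d[e]$ as $\frac\eps d[e]+\frac\alpha d[e]$.
A vertex~$v$ then receives~$\eps$ from the terms with coefficient $\eps/d$.
It receives $\alpha/d$ from each neighbor~$v^j$, either because $v^j\in U$ or through the edge of~$M$ at~$v^j$.
If $v\in U$, it receives a further~$\alpha$.
The terms containing~$x_e$ add $x_e$ at both ends of~$e$ and cancel elsewhere.
So the degree is $1+x_e$ at the ends of $e\in M$, and $2-\eps$ on~$U$.
Moreover $\deg_{h_x}\le\alpha$ everywhere, and at a covered vertex
\begin{equation}\label{eq:cap}
\deg_{h_x}\le\frac1d+(d-1)\Big(\frac\alpha d-\frac1{d(d-1)}\Big)=\frac{\alpha(d-1)}d.
\end{equation}

By an \emph{alternating cycle} we mean a cycle of~$Q_d$ that alternates between~$M$ and free edges, or an edge of~$M$ taken twice.
Its \emph{spare} edges are its free edges or the second copy, respectively.
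A \emph{packing} gives nonnegative weights to the alternating cycles so that the cycles with spare edge~$f$ have total weight at most~$h_x(f)$, for every~$f$.
Its \emph{load} on $e\in M$ is the total weight of the cycles through~$e$.

Let $\Phi(x)$ be the set of load vectors of packings of maximum total weight.
Every load is at most $\alpha(d-1)/d$ by~\eqref{eq:cap}.
It is at least $1/d$, because a maximum packing gives the doubled edge~$e$ its full weight~$h_x(e)$.
So $\Phi(x)$ is a nonempty convex subset of~$\mathcal B$.
The map~$\Phi$ has a closed graph, as the optimum of the packing linear program is continuous in~$x$.
Kakutani's fixed point theorem~\cite{K} gives an~$x$ with $x\in\Phi(x)$.

Take a maximum packing with load vector~$x$, and obtain $h'$ from~$h_x$ by subtracting the weight of each cycle from its spare edges.
By maximality, $h'$ vanishes on~$M$ and is not positive on all spare edges of any alternating cycle.
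The degree at the ends of $e\in M$ has dropped by exactly~$x_e$, and degrees in~$U$ are unchanged.
Hence $h:=h'/\alpha$ and $w:=w_x$ are as required.
\end{proof}

\subsection{Robust expansion of small sets}

For Theorem~\ref{thm:small} we need an asymptotic variant of Harper's vertex-isoperimetric inequality~\cite{H66} that tolerates a few missing neighbors.

\begin{lemma}\label{lem:expand}
For every $\gamma<\gamma_0$ there is $\theta>0$ such that the following holds for large~$d$.
Let $A,B\subseteq V$ with $1\le|B|\le\gamma^d$, and suppose that at most $\theta^4d|B|$ pairs $(v,i)\in B\times[d]$ have $v^i\notin A$.
Then $|A|>(2+\theta)|B|$.
\end{lemma}

\begin{proof}
Let $\theta\le1/12$ and suppose that $|A|\le(2+\theta)|B|$.
Consider the binary tree whose nodes at depth~$i$ are the subcubes obtained by fixing the first $i$ coordinates.
Call a node~$Q$ \emph{rich} if $|A\cap Q|>(2+2\theta)|B\cap Q|$.
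The maximal rich nodes are disjoint, so at least $\theta|B|/3$ vertices of~$B$ lie in no rich node.

Call a node~$Q$ at depth $i-1$ \emph{skew} if it has a child~$Q'$ with $|B\cap Q'|<(\frac13-\theta)|B\cap Q|$.
Then either at least $\theta|B\cap Q|$ vertices $v\in B\cap Q$ have $v^i\notin A$, or $|A\cap Q'|\ge\frac23|B\cap Q|$.
In the second case $Q'$ is rich, and it is a maximal rich node unless $Q$ is contained in a rich node.
Hence the sum of $|B\cap Q|$ over the skew nodes contained in no rich node is at most $\theta^3d|B|+\frac32|A|$.
It follows that at least $\theta|B|/6$ vertices of~$B$ lie in at most $\theta d$ skew nodes.

Pick $v\in B$ uniformly at random.
Let $P_i$ be the number of vertices of~$B$ in the node of depth~$i$ containing~$v$, divided by that number for its parent.
Then $\prod_iP_i=1/|B|$.
Given the parent, the expectation of~$P_i^\theta$ is at most~1.
If the parent is not skew, it is at most $\phi:=(\frac13-\theta)^{1+\theta}+(\frac23+\theta)^{1+\theta}<1$.
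So if $J$ counts the non-skew inner nodes containing~$v$, then
\[
1\ge\E\big[|B|^{-\theta}\phi^{-J}\big]\ge\tfrac\theta6\,|B|^{-\theta}\phi^{-(1-\theta)d}.
\]
As $\phi^{-1/\theta}\to\gamma_0$ for $\theta\to0$, this contradicts $|B|\le\gamma^d$ when $\theta$ is small and $d$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:aux}}\label{sec:aux}

We write $O^*(f)$ for a quantity bounded by $\eps^{-C}f$, and $\Omega^*(f)$ for one that is at least $\eps^Cf$.
Here $C$ is an absolute constant that does not depend on~$c$.
We choose $c$ so small that each of the finitely many factors~$\eps^{-C}$ below is at most $d^{1/1000}$.

\subsection{Ports and weightings}

Give each vertex of~$U$ two \emph{ports} and every other vertex one port.
A port stands for an edge that the cycle still needs at this vertex.
Let $v(p)$ be the vertex of the port~$p$, and put $\chi(p):=\chi(v(p))$.
The two ports of an edge of~$M$, or of a vertex of~$U$, form a \emph{unit}, and each is the \emph{mate} of the other.
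Two ports are \emph{adjacent} if their vertices are joined by a free edge.
This defines a bipartite graph of maximum degree at most~$2d$.
For a function~$f$ on the ports, $\hat f(v)$ denotes its sum over the ports of~$v$.

A \emph{weighting} is a pair $(b,y)$ of the following kind.
The function~$b$ maps the ports to $[0,1]$, and its nonzero values are $\Omega^*(1)$.
The function $y\ge0$ is defined on adjacent pairs, and $y(pq)=O^*(b(p)b(q)/d)$.
The \emph{defect} of the weighting is $\xi:=b-\deg_y$.
Its \emph{error} is the least~$\eta$ such that
\[
|\xi(p)|\le\eta\, b(p)\ \text{ for all ports }p,\qquad |T^{16}\hat\xi(v)|\le\eta/d\ \text{ for all }v\in V.
\]

We modify weightings by \emph{random updates}, which use independent random variables.
Each port~$p$ has a set~$D(p)$ of at most $k:=d^{1/40}$ variables, and each variable lies in at most~$k$ of these sets.
The variables in~$D(p)$ determine a value $b'(p)\in[0,1]$, which is $0$ or $\Omega^*(1)$, and a \emph{class}~$\tau(p)$ out of $O^*(1)$ classes.
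We require a probability vector~$\pi$ on the classes and a symmetric function $0\le\Gamma=O^*(1)$ such that
\begin{equation}\label{eq:update}
\E\big[b'(p)\one_{\tau(p)=\sigma}\big]=\pi_\sigma b(p)\quad\text{and}\quad\sum_{\sigma'}\Gamma(\sigma,\sigma')\pi_{\sigma'}=1
\end{equation}
for all $p$ and~$\sigma$.
With $Z(pq):=b'(p)b'(q)\Gamma(\tau(p),\tau(q))$, we also require $\E Z(pq)=\Omega^*(1)$ whenever $y(pq)>0$.
The new weighting is $(b',y')$, where
\[
y'(pq):=y(pq)Z(pq)/\E Z(pq),
\]
and $y'(pq):=0$ if $y(pq)=0$.
If no classes are mentioned, there is only one and $\Gamma=1$.

\begin{lemma}\label{lem:update}
Outside a negligible family of events, a random update increases the error by at most $d^{-1/4}$, and every class~$\sigma$ and port~$p$ with $b'(p)>0$ satisfy
\begin{equation}\label{eq:classdeg}
\sum_{q:\,\tau(q)=\sigma}y'(pq)=\frac{b'(p)}{b(p)}\,\Gamma(\tau(p),\sigma)\,\pi_\sigma\deg_y(p)\pm2d^{-1/3}.
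\end{equation}
\end{lemma}

\begin{proof}
Fix~$p$ and condition on~$D(p)$.
All but $k^2$ ports~$q$ have $D(q)\cap D(p)=\emptyset$.
For such~$q$, \eqref{eq:update} gives $\E Z(pq)=b(p)b(q)$, so the conditional expectation of $y'(pq)\one_{\tau(q)=\sigma}$ is $y(pq)\Gamma(\tau(p),\sigma)\pi_\sigma b'(p)/b(p)$.
The other ports contribute $O^*(k^2/d)$ to either side of~\eqref{eq:classdeg}.
The left side depends on at most $2dk$ further variables, each of which changes it by $O^*(k/d)$.
By McDiarmid's inequality, \eqref{eq:classdeg} fails with probability at most $\exp(-d^{1/5})$.
Summing~\eqref{eq:classdeg} over~$\sigma$ gives $\deg_{y'}(p)/b'(p)=\deg_y(p)/b(p)\pm O^*(d^{-1/3})$.

We have $\E b'=b$ and $\E y'=y$, so the new defect~$\xi'$ has expectation~$\xi$.
A variable changes $T^{16}\hat\xi'(v)$ by at most $O^*(1)\sum_p(T^{16}+T^{17})(v,v(p))$, where $p$ ranges over the ports whose set~$D(p)$ contains the variable.
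These bounds are $O^*(kd^{-8})$ each and sum to $O^*(k)$.
Hence $T^{16}\hat\xi'(v)$ differs from $T^{16}\hat\xi(v)$ by more than $d^{-3}$ with probability at most $e^{-d}$.

Each of these events involves $d^{O(1)}$ variables, and each variable is involved in $d^{O(1)}$ events.
\end{proof}

\begin{lemma}\label{lem:round}
Let $\kappa\le d$ be a power of two, and let $g$ be a function on adjacent pairs of ports with $0\le g\le1/\kappa$ and $\deg_g\le1$.
Let $(b,y)$ be a weighting of error at most~$1$ with $b=a-\lambda\deg_g$, where $0\le\lambda\le1$, $a\le1$, and $a(p)-\lambda=\Omega^*(1)$ whenever $\deg_g(p)>0$.
Then there are
\begin{itemize}
\item a function~$g'$ with values in $\{0,1/\kappa\}$, whose support lies in that of~$g$, such that $\deg_{g'}\le1$ and $|\deg_{g'}-\deg_g|\le2/\kappa$;
\item a weighting $(a-\lambda\deg_{g'},y')$ with $y'=\Omega^*(y)$, whose error exceeds that of $(b,y)$ by at most $d^{-1/5}$.
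\end{itemize}
\end{lemma}

\begin{proof}
First round~$g$ down to multiples of~$2^{-r_0}$, where $d^5\le2^{r_0}<2d^5$.
This changes $b$ by at most $2d^{-4}$ and the error by $O(d^{-3})$.

Then perform the following round for $r=r_0,r_0-1,\dots,\log_2\kappa+1$.
Decompose the graph of pairs on which $2^rg$ is odd into closed and open trails, so that each port of odd degree is an end of exactly one open trail and no other port is an end.
Along each trail, alternately add and subtract~$2^{-r}$.
This is possible on closed trails, which have even length.
For each open trail, a fair coin decides how to start.
Afterwards $g$ is a multiple of~$2^{-r+1}$, and its support has not grown.
The value $\deg_g(p)$ changes only if $2^r\deg_g(p)$ was odd, and then by~$\pm2^{-r}$.
So the bounds $0\le g\le1/\kappa$ and $\deg_g\le1$ persist.

The new value $b'=a-\lambda\deg_g$ has expectation~$b$, and its nonzero values are at least some $b_0=\Omega^*(1)$ that is the same in all rounds.
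For adjacent $p,q$, the values $b'(p)$ and $b'(q)$ are independent unless $p,q$ are the ends of one trail.
That trail has odd length, so both values change by the same amount.
Thus
\[
1\le\frac{\E[b'(p)b'(q)]}{b(p)b(q)}\le1+\min\{1,4^{-r}/b_0^2\}
\]
whenever $b(p)b(q)>0$.
Each round is therefore a random update, and we fix an outcome given by Lemma~\ref{lem:update}.
The ratio $y(pq)/(b(p)b(q))$ is divided by the quantity displayed above.
So it never increases, and over all rounds it shrinks by a factor of at most $O(1/b_0)$.
In particular, the implied constants are uniform over the $O(\log d)$ rounds, and the lemma follows.
\end{proof}

\subsection{Candidate subcubes and the rounding of~$h$}

Summing (iii) with signs~$\chi$, and using $\sum_{v\in V}\chi(v)=0$, gives
\begin{equation}\label{eq:balance}
(1-2\rho)\sum_{v\in U}\chi(v)=0.
\end{equation}
If $\rho>0$, split~$U$ into \emph{pairs}; for $\rho=\eps/2$ we make each pair contain both parities.
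Let $M^+$ be the matching of~$K(Q_d)$ consisting of~$M$ and these pairs.
By~(iv), no pair is an edge of~$Q_d$.
Choose $t$ so that $m:=2^t$ satisfies $\eps^{-2}\le m<2\eps^{-2}$, and put
\[
\delta:=m^{-2},\qquad \nu:=d^{1/100}.
\]

A $t$-dimensional subcube is \emph{eligible} if it does not contain both ends of an edge of~$M^+$.
A uniformly random $t$-dimensional subcube through a vertex~$v$ is eligible with probability at least $1-mt/d$.
Indeed, the ends $u,u'$ of any edge of~$M^+$ can be named so that $u'\triangle v\not\subseteq u\triangle v$.
Given that the subcube contains~$u$, it then contains~$u'$ with probability at most~$t/d$.

Make each eligible subcube a \emph{candidate} independently with probability $\nu/\binom dt$, and let $N(v)$ count the candidates containing~$v$.
Then $\E N(v)=(1-o(1))\nu$, and two distinct vertices lie in at most $\nu t/d<1$ common candidates in expectation.
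The quantity $T^{16}N(v)$ is a sum of independent terms of size $O(md^{-8})$ with mean at most~$\nu$.
By the Chernoff and Bernstein bounds and the local lemma, we can fix the candidates so that
\begin{equation}\label{eq:cand}
|N-\E N|\le\nu^{2/3},\qquad |T^{16}(N-\E N)|\le d^{-3},
\end{equation}
and any two distinct vertices lie in at most $\sqrt\nu$ common candidates.
Two distinct candidates \emph{conflict} if they intersect or are joined by an edge of~$M^+$.
Each candidate conflicts with at most $4m\nu$ others.

For a free edge~$e$, let $s(e)$ be the number of eligible subcubes containing~$e$, multiplied by $\delta/(t\binom dt)$.
Then $s\le\delta/d$ and $\deg_s=\delta\,\E N/\nu$.
Regard~$h$ as a function on pairs of ports, using one fixed port at each vertex.
For a port~$p$ at~$v$, put
\[
a(p):=\begin{cases}1-\delta N(v)/\nu& v\notin U,\\ 1-\rho-\delta N(v)/(2\nu)& v\in U,\end{cases}
\qquad b:=a-(1-\eps)\deg_h .
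\]
By~(iv), we have $b\ge\eps/3$, and $a-(1-\eps)\ge\eps/3$ unless $h=0$.
For adjacent ports $p,q$ at $u,v$, put
\[
y(pq):=(w-s)(uv)\,\frac{b(p)b(q)}{\hat b(u)\hat b(v)}.
\]
By~(iii), the defect satisfies $\hat\xi=-\delta(N-\E N)/\nu$, and it is split between the ports of a vertex in proportion to~$b$.
So by~\eqref{eq:cand} the error is at most $\nu^{-1/3}=d^{-1/300}$.

Lemma~\ref{lem:round} with $\kappa=1$ and $\lambda=1-\eps$ replaces~$h$ by a matching~$H$ of ports.
We now have a weighting $(b,y)$ of error $O(d^{-1/300})$ with
\[
b=a-(1-\eps)\deg_H\ge\eps/3,\qquad y=\Omega^*(1/d)\ \text{ on all adjacent pairs.}
\]
By~(ii), and since $H$ uses at most one port of each vertex, the units and the edges of~$H$ form disjoint paths.
We fix an orientation of each path.

\subsection{Hubs and classes}

The next random update has four parts.
All coins and labels in it are independent.

\smallskip\noindent\textbf{Hubs.}
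Activate each candidate with probability $2\delta/\nu$.
With probability at least $1-8m\delta\ge1/2$, no candidate in conflict with a given one is activated.
An activated candidate with no activated conflict becomes a \emph{hub} if a further coin succeeds.
We bias this coin so that each candidate becomes a hub with probability exactly $\delta/\nu$; its success probability is then at least~$1/2$.
Let $W$ be the union of the hubs.
A hub \emph{occupies} one port at each of its vertices, chosen by a fair coin at vertices of~$U$.
The mates of these ports are the $m$ \emph{terminals} of the hub.
No terminal is occupied, and a vertex has at most one terminal.
Each port is a terminal with probability between $\delta/4$ and~$2\delta$.

\smallskip\noindent\textbf{Dropped vertices.}
We choose a set $R\subseteq U\setminus W$, which is empty if $\rho=0$.
From each pair of opposite parities we put both vertices or neither into~$R$.
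From each pair of equal parities we put exactly one vertex into~$R$.
A pair meets~$W$ with probability at most~$4\delta$, and never in both vertices.
So one random variable per pair, together with the intersection of the pair with~$W$, can be used to achieve $\Pr(v\in R)=\rho$ for all $v\in U$.
In every outcome,
\begin{equation}\label{eq:R}
\sum_{v\in R}\chi(v)=\rho\sum_{v\in U}\chi(v).
\end{equation}

\smallskip\noindent\textbf{Strands.}
Delete each edge of~$H$ that has an end in a unit with a vertex in $W\cup R$.
By~(iv), this has probability at most $\eps/2+8\delta$.
In addition, delete each edge of~$H$ by its own coin, biased so that the total deletion probability is exactly~$\eps$.
This coin deletes with probability at least~$\eps/3$.
Let $H'$ be the set of remaining edges.
The paths formed by the units and~$H'$ are \emph{strands}.

A port is \emph{open} unless it is occupied, lies at a vertex of~$R$, or is covered by~$H'$.
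These three events are mutually exclusive, so the indicator~$b'$ of the open ports has expectation~$b$.
All terminals are open, and every open port is an end of its strand.

\smallskip\noindent\textbf{Classes.}
Put $\beta:=\delta/8$, $L:=\lceil8/\beta\rceil$ and $\ell:=\lceil\eps^{-2}\rceil$.
The classes are $0$, $*$, and $(j,+),(j,-)$ for $j\in[L]$.
A terminal~$p$ receives each of the classes $0$ and~$*$ with probability $\beta b(p)/\Pr(p\text{ is a terminal})$, which lies in $[\eps/48,1/2]$.

Each unit draws a uniformly random label $(j,\pm)$.
Any open port not yet given a class looks at the label of the first unit of its strand.
It takes this label if it is the initial port of the strand, and the label with the opposite sign if it is the final port.
If that unit is more than $\ell$ units away, the port uses the label of its own unit instead.
The first part of~\eqref{eq:update} then holds with $\pi_0=\pi_*=\beta$ and $\pi_{(j,\pm)}=\pi':=(1-2\beta)/(2L)$.

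Define a symmetric matrix~$\mu$ with row sums~$\pi$ as follows.
Put
\[
\mu(*,*):=\beta/2,\qquad \mu\big((j,+),(j+1,-)\big):=(1-\beta/8)\pi'\quad(1\le j<L).
\]
Apart from the transposes of these, all other entries not involving class~$0$ are zero.
The row sums determine the entries involving class~$0$.
They are all $\Omega^*(1)$; in particular $\mu(0,0)\ge\beta/2-1/L-\beta/8\ge\beta/4$.
Then $\Gamma(\sigma,\sigma'):=\mu(\sigma,\sigma')/(\pi_\sigma\pi_{\sigma'})$ satisfies the second part of~\eqref{eq:update}.

The value~$b'(p)$ and the class of~$p$ depend on $O(\ell m\nu^2)\le k$ variables, and each variable affects $O(\ell m^2\nu)\le k$ ports.
The last requirement, $\E Z(pq)=\Omega^*(1)$, follows from the next lemma applied to $p$ and~$q$.

\begin{lemma}\label{lem:four}
Consider $r\le4$ ports at distinct vertices, no two of which are joined by an edge of~$M^+$.
With probability $\Omega^*(1)$, all these ports are terminals of class~$0$.
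\end{lemma}

\begin{proof}
The vertices $u_1,\dots,u_r$ of their mates are again distinct and not joined by~$M^+$.
Choose candidates $A_i\ni u_i$ one after another.
We require $A_i$ to avoid the other vertices~$u_j$, the earlier candidates~$A_j$, and the $M^+$-partners of all these vertices.
This forbids at most $8m$ vertices, and $u_i$ is not among them.
So there are at least $\nu/2-8m\sqrt\nu\ge\nu/4$ choices for~$A_i$.

Each resulting tuple is free of conflicts, so it consists of hubs with probability at least $(1-32m\delta)(\delta/\nu)^r$.
These events are disjoint for different tuples.
Given one of them, the remaining coins succeed with probability at least $(\eps/96)^r$.
\end{proof}

Let $Y$ be the set of vertices with a terminal of class~$0$; we identify each such vertex with this port.
No edge of~$M$ joins two vertices of~$Y$.
We fix an outcome that satisfies Lemma~\ref{lem:update} and has the following properties.
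\begin{enumerate}[label=(P\arabic*)]
\item Every strand has at most $\ell$ units.
\item Every hub has at least $1/(100\eps)$ terminals in each of the classes $0$ and~$*$.
\item $|R|\le\rho|U|+d^{-1/3}n$.
\item Every vertex has $\Omega^*(d)$ neighbors in~$Y$.
\item Let $uv$ be an edge of~$Q_d$ and $i,j\in[d]$.
Suppose that for at least $\eps d/4$ values of~$l$, no two of $u^{il},u^l,v^l,v^{jl}$ are joined by~$M^+$.
Then for $\Omega^*(d)$ values of~$l$, all of these vertices lie in~$Y$.
\end{enumerate}
To see that this is possible, note that $\ell$ consecutive edges of~$H$ all survive with probability at most $e^{-\eps\ell/3}$.
A given candidate is a hub violating~(P2) with probability $e^{-\Omega(1/\eps)}$, by the Chernoff bound.
For (P3)--(P5), consider the number of neighbors of a vertex in~$R$, the number in~$Y$, and the count in~(P5).
Each is a sum of $d$ indicators that depends on $O(dk)$ variables, and each variable changes it by~$O(k)$.
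So it lies within $d^{2/3}$ of its mean, except with probability $\exp(-d^{1/5})$.
The last two means are $\Omega^*(d)$ by Lemma~\ref{lem:four}, and (P3) follows by summing over all vertices.
All these bad events form a negligible family.

We again call the new weighting $(b,y)$.
Its error is $O(d^{-1/300})$, and $b$ is the indicator of the open ports.
It has two further properties, which all later steps will preserve.
\begin{enumerate}[label=(P\arabic*),resume]
\item If $y(pq)>0$, then $p$ or~$q$ is a terminal, or their classes are $(j,+)$ and $(j+1,-)$ for some~$j$.
\item $y(pq)=\Omega^*(1/d)$ for all adjacent open ports $p,q$ of which at least one has class~$0$.
\end{enumerate}

\subsection{Cuts}

We show that cuts of~$Y$ control cuts of the whole hypercube.

\begin{lemma}\label{lem:cut}
Let $Y\subseteq V$ satisfy (P4) and~(P5).
For $X\subseteq Y$, let $e_X$ be the number of edges of~$Q_d$ between $X$ and $Y\setminus X$.
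Let $S$ be the set of vertices that have at least half of their $Y$-neighbors in~$X$.
Then $|\partial S|=O^*(e_X)$ and $\min\{|X|,|Y\setminus X|\}=O^*(e_X)$.
\end{lemma}

\begin{proof}
Call an edge~$uv$ of~$Q_d$ \emph{special} if $u^lv^l\in M$ for more than $(1-\eps/2)d$ values of~$l$.
Since $M$ is a matching, so is the set of special edges.
By double counting, it has at most $|M|/(1-\eps/2)\le(1-\eps/2)n/2$ edges.

We claim that at least $\frac\eps5|\partial S|$ edges of~$\partial S$ are not special.
Put $x:=\min\{|S|,n-|S|\}$.
If $x\ge(1-\eps/4)n/2$, this follows from $|\partial S|\ge x$ and the bound on the number of special edges.
Otherwise \eqref{eq:iso} gives $|\partial S|\ge(1+\eps/4)x$, while at most $x$ edges of~$\partial S$ are special.

Let $uv$ be a non-special edge with $u\in S$ and $v\notin S$.
At least $\eps d/2$ values of~$l$ have $u^lv^l\notin M^+$.
For each such~$l$, at most $5d$ pairs $(i,j)$ have two of $u^{il},u^l,v^l,v^{jl}$ joined by~$M^+$.
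So (P5) applies to all but $20d/\eps$ pairs $(i,j)$.
By~(P4), there are $\Omega^*(d^2)$ pairs with $u^i\in X$ and $v^j\in Y\setminus X$.
We obtain $\Omega^*(d^3)$ triples $(i,j,l)$ for which the walk
\[
u^i,\ u^{il},\ u^l,\ v^l,\ v^{jl},\ v^j
\]
stays in~$Y$ and uses an edge counted by~$e_X$.
There are $nd^4$ tuples $(u,v,i,j,l)$ in total, and by symmetry each edge of~$Q_d$ occurs in the walks of at most $10d^3$ of them.
This proves $|\partial S|=O^*(e_X)$.

By~(P4), each vertex of $X\triangle(S\cap Y)$ lies on $\Omega^*(d)$ edges counted by~$e_X$.
The second assertion now follows from $x\le|\partial S|$.
\end{proof}

\subsection{Connecting the hubs}

We choose a matching of adjacent terminals, whose edges we call \emph{links}, so that the graph formed by the hubs and links is connected.
This takes two steps.

\smallskip\noindent\textbf{Step 1: Large components.}
Let $g$ be the restriction of~$y$ to pairs of ports of class~$*$.
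By~\eqref{eq:classdeg}, $\deg_g=\frac12+o(1)$ at these ports.
The weighting $(b-\deg_g/8,\,y-g/8)$ has the same defect as $(b,y)$.
Apply Lemma~\ref{lem:round} to it, with $\lambda=1/8$ and $\log^2d\le\kappa<2\log^2d$.
We obtain a graph~$G$ on the ports of class~$*$ with all degrees between $\kappa/3$ and~$\kappa$, and a weighting whose first component is $1-\deg_G/(8\kappa)$ on the open ports.

Propose each edge of~$G$ independently with probability $1/(4\kappa)$.
A proposed edge becomes a link if no incident edge is proposed and a further coin succeeds.
We bias the coin so that each edge becomes a link with probability exactly $1/(8\kappa)$.
Ports in links cease to be open.
The indicator of the open ports defines a random update, as any two open ports both stay open with probability at least~$3/4$.

The graph~$G$ induces a graph of maximum degree at most $m\kappa$ on the hubs.
Consider a connected set of $r\le d^{200}$ hubs in it, and let $P$ be the set of their terminals of class~$*$.
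By~(P2), $r/(100\eps)\le|P|\le d^{201}$.
By the edge-isoperimetric inequality, $P$ spans $O(|P|\log d)$ edges, so at least $|P|\kappa/4$ edges of~$G$ leave~$P$.
Among these, at least $|P|/(16\kappa)$ become links independently of each other.
Hence no link leaves~$P$ with probability at most
\[
\exp\big(-|P|/(128\kappa^2)\big)\le\exp(-r\eps^{-1/2}).
\]
Each hub lies in at most $(em\kappa)^r$ connected sets of size~$r$.
Each variable affects only the events of sets containing one of $O(\kappa)$ hubs.
So these events form a negligible family, and we fix an outcome that avoids them and satisfies Lemma~\ref{lem:update}.
Now every component of the graph of hubs and links has more than $d^{200}$ hubs.

\smallskip\noindent\textbf{Step 2: One component.}
Select each edge of~$Q_d[Y]$ independently with probability~$d^{-43}$.
Keep a selected edge if no other selected edge lies within distance~40 of it.
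Each edge is kept with probability at least $d^{-43}/2$, and edges at pairwise distance more than~81 are kept independently.
So a set of $x$ edges contains no kept edge with probability at most $\exp(-xd^{-127})$.

Consider a union of $r$ components whose terminals of class~$0$ form a set $X$ with $|X|\le|Y|/2$.
By (P2) and Lemma~\ref{lem:cut}, $e_X\ge rd^{199}$.
There are at most $n^r$ such unions, so by a union bound some outcome has a kept edge leaving each of them.
We add the kept edges of this outcome to the links.
The hubs and links now form a connected graph.

Remove the ends of the new links from~$Y$ and from the open ports, and set $b$ and~$y$ to zero at them.
At most one new link lies within distance~17 of any vertex.
So the degree of each remaining port changes by $O^*(1/d)$, and $T^{16}\hat\xi$ changes by $O^*(d^{-8})$.
The counts in (P4) and~(P5) drop by~$O(1)$, so these properties still hold.
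We are left with a weighting $(b,y)$ of error $\eta=O(d^{-1/300})$ that satisfies (P6) and~(P7), where $b$ is the indicator of the remaining open ports.

\subsection{Completing the cycle}

By \eqref{eq:balance} and~\eqref{eq:R}, the ports outside~$R$ are split evenly between the two parities.
The same is true of the occupied ports, the ports covered by~$H'$, and the ports in links.
Hence it is true of the open ports, and $f:=\chi\hat\xi$ has sum zero.

We first bound the sum of~$f$ over a set $S\subseteq V$.
Write $f=T^{16}f+\sum_{r=0}^{15}(I-T)T^rf$.
The first term has sum zero and absolute value at most~$\eta/d$.
So its sum over~$S$ is at most $\min\{|S|,n-|S|\}\eta/d\le\eta|\partial S|/d$ in absolute value.
For any function~$\psi$, the sum of $(I-T)\psi$ over~$S$ is $\frac1d\sum(\psi(u)-\psi(v))$, taken over the edges $uv\in\partial S$ with $u\in S$.
Since $|T^rf|\le2\eta$, we obtain
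\begin{equation}\label{eq:defect}
\Big|\sum_{v\in S}f(v)\Big|\le65\,\eta\,|\partial S|/d.
\end{equation}

Let $G_0$ be the graph on the open ports whose edges are the adjacent pairs with at least one end of class~$0$.
Let $P$ be a set of open ports, and let $e_P$ be the number of edges of~$G_0$ leaving it.
Apply Lemma~\ref{lem:cut} with $X:=P\cap Y$ to get a set~$S$ with $|\partial S|=O^*(e_P)$.
If an open port~$p$ satisfies exactly one of $p\in P$ and $v(p)\in S$, then by~(P4) it lies on $\Omega^*(d)$ edges counted by~$e_P$.
So there are $O^*(e_P/d)$ such ports, and \eqref{eq:defect} yields
\[
\Big|\sum_{p\in P}\chi(p)\xi(p)\Big|=O^*(\eta/d)\,e_P .
\]
By Lemma~\ref{lem:flow}, there is a real weighting~$z$ of the edges of~$G_0$ with $\deg_z=\xi$ and $|z|=O^*(\eta/d)$.
By (P7) and the choice of~$c$, we have $|z|\le y$ on~$G_0$.
Thus $y+z$ is a fractional perfect matching of the open ports.
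As the graph is bipartite, the support of~$y$ contains a perfect matching~$F$ of the open ports.

Consider the multigraph on $V\setminus R$ formed by $M$, $H'$, the links and~$F$.
Its vertices have degree~1 in~$W$ and degree~2 outside~$W$.
We claim that it has no cycle, not even one of length~2.
A cycle avoids~$W$, so it uses no terminal.
By~(P6), it consists of strands joined by edges between classes $(j,+)$ and $(j+1,-)$.
By~(P1), the two ends of each of these strands have classes $(j,+)$ and $(j,-)$ for the same~$j$.
A strand with largest~$j$ then gives a contradiction.
So the multigraph is a union of disjoint paths that cover $V\setminus R$ and whose ends are exactly the vertices of~$W$.

Add an arbitrary perfect matching of hypercube edges inside each hub.
This gives a union of disjoint cycles, each of which meets a hub.
Now treat the hubs one at a time.
Removing the matching inside a hub breaks the cycles that meet it into paths, and the ends of these paths pair up the vertices of the hub.
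By Theorem~\ref{thm:fink}, some perfect matching of the hub joins all these paths into a single cycle.
This operation only merges cycles, so in the end each hub lies on one cycle.
The links connect all hubs, so only one cycle remains.
It extends~$M$ and omits exactly the vertices of~$R$.
With~(P3), and since $R=\emptyset$ for $\rho=0$, this proves Theorem~\ref{thm:aux}. \qed

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:K}, and~\ref{thm:small}}\label{sec:apps}

In this section $\eps$ is as in Theorem~\ref{thm:aux}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $M$ is a maximal matching of~$Q_d$, so that $U$ is independent.
If $|M|>(1-\eps)n/2$, apply Theorem~\ref{thm:FM}.
Otherwise, Lemma~\ref{lem:frac} and Theorem~\ref{thm:aux} give a cycle that extends~$M$ and omits at most $(\eps/2+d^{-1/3})n\le\eps n$ vertices.
\end{proof}

In the other two proofs we take $h=0$ and look for a weighting~$w$ that satisfies~(i) and has prescribed degrees~$b$.
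Let $A$ and~$B$ be subsets of opposite parity classes, and put $S:=A\cup B$.
Let $e^+$ and~$e^-$ count the edges of~$\partial S$ with an end in~$A$ and in~$B$, respectively, and let $e^-_0$ count the free edges among the latter.
Then $e^+-e^-=d(|A|-|B|)$.
By Lemma~\ref{lem:flow}, it suffices to check that $b$ has the same sum on both parity classes and that
\begin{equation}\label{eq:hall}
b(A)-b(B)\ge\frac\eps d\,e^+-\frac1{\eps d}\,e^-_0 .
\end{equation}
Replacing $A$ and~$B$ by the complements of $B$ and~$A$ in their parity classes changes none of these terms.
So we may assume that $|S|\le n/2$.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Add edges of~$Q_d$ to~$M$ until $U$ is independent, so $|U|\le n/2$.
If $|M|>(1-\eps)n/2$, apply Theorem~\ref{thm:FM}.
Otherwise, if \eqref{eq:hall} always holds for $b=1$, Theorem~\ref{thm:aux} with $\rho=1/2$ gives a cycle of length at least $(\frac34-d^{-1/3})n$.

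It remains to consider a violation of~\eqref{eq:hall}, which means that $e^->(1-\eps)e^++e^-_0/\eps$.
Let $M'$ be the set of edges of~$M$ counted by~$e^-$.
Then $|M'|>(1-\eps)e^-$ and $|\partial S|\le(2+O(\eps))|M'|$.
Also $|B|\ge|M'|$ and $|A|\ge|B|-e^-/d$, so $|\partial S|\le(1+O(\eps))|S|$.
By~\eqref{eq:iso} we get $|\partial S|\ge|S|\ge(\frac12-O(\eps))n$, and hence $|M'|\ge(\frac14-O(\eps))n$.

Let $X$ be the union of~$B$ and the complement of~$A$ in its parity class.
The edges of~$Q_d$ inside~$X$ are exactly those counted by~$e^-$, and $M'$ covers $2|M'|$ vertices of~$X$.
For at least $d|M'|-2e^-\ge(d-3)|M'|$ pairs $(uv,i)\in M'\times[d]$, the edge $u^iv^i$ has no end in~$X$.
Each such edge has an end covered by~$M$, and each vertex arises in this way from at most~$d$ pairs.
Thus $M$ covers at least $(3-3/d)|M'|\ge(\frac34-O(\eps))n$ vertices, and Theorem~\ref{thm:FM} applies.

In all cases the cycle has length at least $(\frac34-O(\eps))n$, which proves the theorem with a smaller constant~$c$.
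\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $b$ be $2$ on~$U$ and $1$ elsewhere.
As $M$ is balanced, $b$ has the same sum on both parity classes.
By Theorem~\ref{thm:aux} with $\rho=0$, it suffices to verify~\eqref{eq:hall}.

First let $|S|\ge d^2|M|$.
We have $b(A)-b(B)\ge\frac2d(e^+-e^-)-|M|$ and $e^-_0\ge e^--|M|$.
So the left side of~\eqref{eq:hall} exceeds the right side by at least $|\partial S|/d-2|M|$, which is nonnegative by~\eqref{eq:iso}.

Now let $|S|<d^2|M|$, so that $|B|\le\gamma_1^d$ for a fixed $\gamma_1<\gamma_0$.
Since $b(A)-b(B)\ge|A|-2|B|$ and $e^+\le d|A|$, it is enough to show that
\[
(1-\eps)|A|+e^-_0/(\eps d)\ge2|B|.
\]
This is clear if $e^-_0\ge2\eps d|B|$.
Otherwise $e^-\le(2\eps d+1)|B|$, and it follows from Lemma~\ref{lem:expand}.

For the last assertion, fix $\frac13<\alpha<\frac12$ and put $r:=\lfloor\alpha d\rfloor$.
Let $B$ consist of the sets of size $r,r-2,\dots$, and let $A$ be its neighborhood.
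Then $|A|/|B|\to(1-\alpha)/\alpha<2$.
Match~$A$ to vertices of the opposite parity outside~$B$.
This matching is balanced.
A Hamilton cycle extending it would use $2|B|$ edges from $B$ to~$A$, but at most one at each vertex of~$A$, which is impossible.
The matching has $(\alpha^{-\alpha}(1-\alpha)^{\alpha-1}+o(1))^d$ edges, and this base tends to~$\gamma_0$ as $\alpha\to1/3$.
\end{proof}

\section{Open questions}\label{sec:open}

Conjecture~\ref{conj} remains open, even for large~$d$, and it cannot be deduced from Theorem~\ref{thm:aux} as it stands.
Let $d=2r+1$, and let $M$ be a perfect matching between the sets of size~$r$ and~$r+1$.
Every fractional cycle factor has total weight $2\binom{d-1}r=(1+1/d)\binom dr$ between these two levels.
If it contains~$M$, the free edges between them therefore have average weight $O(d^{-2})$, whereas condition~(i) asks for~$d^{-1-c}$.
We create the missing room by omitting vertices.
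Can the construction be adapted to weights as small as~$d^{-2}$?

We have not optimized~$c$.
A natural intermediate goal is a cycle that omits $O(2^d/d)$ vertices.
Finally, the examples that limit Theorem~\ref{thm:small} are matchings of~$K(Q_d)$.
Does every matching of~$Q_d$ with at most $\gamma^d$ edges extend to a Hamilton cycle, for each fixed $\gamma<2$ and large~$d$?

\end{document}
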